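\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sY}{\mathcal{Y}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Linear systems with general multiple points]
{Linear systems with general multiple points in $\PP^n$ and their dimensions}
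\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of every Cremona reduced linear system of degree $d$ hypersurfaces in $\PP^n$ with any number of general multiple points, provided that the multiplicities add up to less than $(n+1)d$.
\end{abstract}

\maketitle

\section{Introduction}

The interpolation problem asks for the number of independent forms of degree $d$ on $\PP^n$ that vanish to orders $m_1,\dots,m_s$ at $s$ general points. One hopes that any deviation from the naive count is explained by subvarieties which are forced into the base locus. By means of Cremona transformations one may assume that the system is {\sl Cremona reduced}, i.e.\ that $0\le m_i\le d$ and that any $n+1$ of the $m_i$ add up to at most $(n-1)d$. In the plane there is then a precise prediction.

\begin{conj}[Segre, Harbourne, Gimigliano, Hirschowitz]
A Cremona reduced system of plane curves with general multiple points has the expected dimension.
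\end{conj}

Harbourne \cite{Har} proved this for $\sum m_i<3d$, with no restriction on the number of points, by placing the points on a cubic. The inequality says that the system has positive degree on this cubic. Beyond it lie problems of another kind, among them Nagata's conjecture, a proof of which has recently been announced \cite{OA}. In $\PP^n$ the counterpart of the cubic is an elliptic normal curve, which has degree $n+1$. This leads to

\begin{question}\label{q-main}
What is the dimension of a Cremona reduced system in $\PP^n$ with $\sum m_i<(n+1)d$?
\end{question}

For $n\ge 3$ the naive count is wrong, because linear spaces spanned by some of the points can be multiple base loci. The Fr\"oberg--Iarrobino formula \cite{Iar} takes these into account. Chandler \cite{Cha} proved it for $\sum m_i\le nd+1$. Brambilla, Dumitrescu and Postinghel \cite{BDP1} enlarged this bound by a constant of size at most $n$, and also treated $s\le n+2$ points.

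Other results restrict the number of points instead. For $s=n+3$ the dimension is given by the Verlinde formula \cite{SX}. Here the rational normal curve through the points and its secant varieties contribute further terms. These were conjectured in \cite{BDP2} and established by Laface, Postinghel and Santana S\'anchez \cite{LPS}. De Volder and Laface \cite{DL} solved the case of eight points in $\PP^3$, and for eight points in $\PP^4$ a formula is conjectured in \cite{BDP3}.

Here we answer Question \ref{q-main} for all $n$ and all $s$. By Theorem \ref{t-main} the number of independent forms is
\[
  \sum_J(-1)^{r_J}\binom{n+\kappa_J-r_J}{n}.
\]
The sum runs over the linear spaces spanned by the points, and over their joins with secant varieties of the rational normal curves through $n+3$ of the points. The number $r_J-1$ is the dimension of such a variety, and $\kappa_J$ is an explicit linear function of $d$ and the $m_i$. Thus no obstruction occurs in this range other than those known from $n+3$ points. This has two consequences. First, it gives the Fr\"oberg--Iarrobino formula for Cremona reduced systems up to $\sum m_i=(n+1)d-1$, as long as no $n+3$ multiplicities add up to more than $nd+1$. Secondly, it solves the interpolation problem for eight points in $\PP^4$, and for nine points in $\PP^5$ apart from the multiples of one system. We prove nothing about Cremona reduced systems with $\sum m_i\ge(n+1)d$.

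The idea of viewing a blow-up of $\PP^n$ as a moduli space of rank two bundles, and of varying the stability condition, is due to Bauer \cite{Bau} and Mukai \cite{Muk}. For eight points in $\PP^4$ Mukai uses the plane blown up in the Gale dual points. This was worked out by Casagrande, Codogni and Fanelli \cite{CCF} and extended to $n+4$ points in \cite{ACKM}. For more points the Gale dual configuration is no longer planar. We therefore specialise the points to an elliptic normal curve. The Gale dual points then lie on an anticanonical curve of a rational normal scroll, which takes the place of the plane, and a secant variety of the elliptic curve supplies a vanishing theorem. The main point is that all the flips we meet are of the simplest kind, so that they survive when the points move off the curve.

The plan of the paper is this. Sections \ref{s-notation} and \ref{s-obstructions} introduce the terms of the formula. In Section \ref{s-flips} we collect two properties of standard flips, and in Section \ref{s-secant} we study the singularities of the secant hypersurface. In Section \ref{s-scroll} we construct the surface and find the relevant walls in its ample cone, and in Section \ref{s-moduli} we cross them. The formula is proved in Section \ref{s-formula} and applied in Section \ref{s-applications}. The appendix contains the numerical lemmas.

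\section{Notation}\label{s-notation}

We work over $\CC$ and assume $n\ge2$. Since multiplicity zero is allowed, we can always take $s\ge n+1$. We denote by $X$ the blow-up of $\PP^n$ in distinct points $p_1,\dots,p_s$, by $H$ the hyperplane class and by $E_i$ the exceptional divisors. For
\[
  D=dH-\sum m_iE_i
\]
we write $h(D)$ for the value of $h^0(X,D)$ at general points. We set
\[
  a_i=d-m_i\qquad\text{and}\qquad a_I=\sum_{i\in I}a_i.
\]
Our convention is that $\binom{x}{n}=0$ for all integers $x<n$.

\begin{defn}
A class $D$ with rational coefficients is {\sl Cremona reduced} if $0\le a_i\le d$ for all $i$, and $a_I\ge2d$ whenever $|I|=n+1$. It is {\sl admissible} if moreover $\sum m_i<(n+1)d$.
\end{defn}

\begin{rem}\label{r-cremona}
We recall the usual reduction procedure. A negative $m_i$ can be replaced by $0$. If $d<0$ or some $m_i>d$, then $h(D)=0$. If $n+1$ multiplicities add up to $(n-1)d+b$ with $b>0$, the standard Cremona transformation at these points lowers $d$ and each of these multiplicities by $b$, and it preserves $h(D)$. After finitely many steps the system is either seen to be empty or is Cremona reduced.
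\end{rem}

\begin{example}
Write $D$ as $(d;m_1,\dots,m_s)$, with exponents for repetitions and zeros omitted. In $\PP^4$ the procedure gives
\[
 (3;2^7)\to(2;2^2,1^5)\to(1;1^4)\to(0;-1).
\]
So there is exactly one cubic which is singular at seven general points.
\end{example}

\section{Obstructions}\label{s-obstructions}

We now define the terms of our formula. For $s=n+3$ they are those of \cite{BDP2}.

\begin{defn}
An {\sl obstruction} is a triple $J=(I,A,\nu)$ with $I\subset A\subset\{1,\dots,s\}$, where either $\nu=0$ and $A=\{1,\dots,s\}$, or $\nu\ge1$ is an integer and $|A|=n+3$. We set
\[
  r_J=|I|+2\nu\qquad\text{and}\qquad \kappa_J(D)=d-\nu(a_A-2d)-a_I.
\]
If $\nu=0$ we simply write $I$ for $J$.
\end{defn}

One should think of $J$ as the join of the points $p_i$, $i\in I$, with the $\nu$-secant variety of the rational normal curve through the points indexed by $A$. For example $\kappa_\emptyset=d$ and $\kappa_{\{i\}}=m_i$. A line gives $m_i+m_j-d$, and a rational normal curve gives $\sum_{i\in A}m_i-nd$.

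\begin{lem}\label{l-small}
Let $D$ be Cremona reduced.
\begin{enumerate}
\item If $|A|=n+3$, then $a_A-2d\ge a_i+a_j$ for all distinct $i,j\in A$.
\item If $r_J\ge n$, then $\kappa_J(D)\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is the inequality $a_{A\setminus\{i,j\}}\ge2d$. For the second choose $B\subset A$ with $|B|=n$ and $|B\setminus I|\le2\nu$. Covering $B\setminus I$ by $\nu$ pairs we obtain $\nu(a_A-2d)+a_I\ge a_B$. For any $j\notin B$ we have $a_B\ge2d-a_j\ge d$.
\end{proof}

\begin{defn}
For an integral Cremona reduced class $D$ we set
\[
  \sigma(D)=\sum_J(-1)^{r_J}\binom{n+\kappa_J(D)-r_J}{n},
\]
where $J$ runs over all obstructions.
\end{defn}

A term is zero unless $\kappa_J\ge r_J$. By the lemma only obstructions with $r_J\le n-1$ contribute. The terms with $r_J\le1$ add up to
\begin{equation}\label{e-chi}
 \binom{n+d}{n}-\sum_i\binom{n+m_i-1}{n}=\chi(X,D).
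\end{equation}
We want to prove $h(D)=\sigma(D)$ for admissible $D$. It will be convenient to adjust the parities first.

\begin{lem}\label{l-parity}
It is enough to prove $h(D)=\sigma(D)$ for admissible $D$ in the case where $n$ and $s-n-1$ are both even and at least $4$.
\end{lem}

\begin{proof}
We describe two operations which preserve admissibility, $h$ and $\sigma$.

The first adds a point $p_0$ with $m_0=0$, so that $a_0=d$. It raises $s-n-1$ by one. A new obstruction has $0\in I$, or it has $\nu\ge1$ and $0\in A$. In both cases $\kappa_J\le0<r_J$ by Lemma \ref{l-small}(1). So $\sigma$ is unchanged.

The second passes to cones. We replace $n$ by $n+1$ and add a point $p_0$ with $m_0=d$, so that $a_0=0$. This keeps $s-n-1$ and $(n+1)d-\sum m_i$ fixed, and the class remains Cremona reduced. If $\nu\ge1$ and $0\notin A$, then $A$ consists of $n+4$ old indices and
\[
 a_A-2d=(n+2)d-\sum_{i\in A}m_i>d,
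\]
so $\kappa_J<0$. The remaining obstructions come in pairs, one with $0\in I$ and one without, and these pairs correspond to the old obstructions. Both members have the same $\kappa$, and
\[
 \binom{n+1+\kappa-r}{n+1}-\binom{n+\kappa-r}{n+1}=\binom{n+\kappa-r}{n}.
\]
Hence $\sigma$ is again unchanged.
\end{proof}

\section{Standard flips}\label{s-flips}

Each term of $\sigma(D)$ with $r_J\ge2$ will come from a birational map of the following kind.

\begin{defn}
Let $2\le r\le n-1$. A {\sl standard flip of type $r$} is a bimeromorphic map $Y^+\dashrightarrow Y^-$ of compact complex manifolds of dimension $n$ obtained as follows. One blows up a $\PP^{r-1}\subset Y^+$ with normal bundle $\sO(-1)^{n+1-r}$, and then blows down the exceptional divisor $G=\PP^{r-1}\times\PP^{n-r}$ to its second factor.
\end{defn}

Such a map is an isomorphism in codimension one. We use the same letter for a divisor on $Y^+$ and its strict transform on $Y^-$. The two have the same global sections.

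\begin{lem}\label{l-flipchi}
If $D$ has degree $-\kappa\le0$ on the lines of $\PP^{r-1}$, then
\[
  \chi(Y^-,D)=\chi(Y^+,D)+(-1)^r\binom{n+\kappa-r}{n}.
\]
\end{lem}

\begin{proof}
Let $\pi_\pm$ be the maps from the common blow-up. Since $\sO_G(G)=\sO(-1,-1)$, we have $\pi_-^*D=\pi_+^*D-\kappa G$. Therefore
\begin{align*}
 \chi(Y^+,D)-\chi(Y^-,D)&=\sum_{j=0}^{\kappa-1}\chi\bigl(G,\sO(j-\kappa,j)\bigr)\\
 &=(-1)^{r-1}\sum_{j=0}^{\kappa-1}\binom{\kappa-j-1}{r-1}\binom{n-r+j}{n-r}\\
 &=(-1)^{r-1}\binom{n+\kappa-r}{n}.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{l-deform}
Let $Y^+\dashrightarrow Y^-$ be a standard flip, and let $\sY^+\to B$ be a smooth proper family over a polydisc with central fibre $Y^+$. After shrinking $B$ there is a smooth proper family $\sY^-\to B$ with central fibre $Y^-$, and a bimeromorphic map $\sY^+\dashrightarrow\sY^-$ which is a standard flip on every fibre.
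\end{lem}

\begin{proof}
The normal bundle of $\PP^{r-1}$ has no cohomology. By Kodaira's stability theorem \cite{Kod} this submanifold extends to a smooth family over $B$. Both $\PP^{r-1}$ and its normal bundle are rigid. After shrinking $B$ the family is therefore $\PP^{r-1}\times B$ with normal bundle $\sO(-1)^{n+1-r}$. Blowing it up gives an exceptional divisor $G\times B$ with normal bundle $\sO(-1,-1)$. By the criterion of Fujiki and Nakano \cite{FN} this can be blown down to a submanifold $\PP^{n-r}\times B$ of a manifold $\sY^-$. The map $\sY^-\to B$ is a submersion, since its restrictions to this submanifold and to the complement are.
\end{proof}

\section{The secant hypersurface}\label{s-secant}

From here until the end of Section \ref{s-moduli} we assume that $n=2l$ and $k:=s-n-1$ are even and at least $4$.

Let $C\subset\PP^n$ be an elliptic normal curve of degree $n+1$. The closure of the union of the spans of $l$ points of $C$ is a hypersurface $\Sigma=\Sec_lC$ of degree $n+1$, see \cite[Section 8]{BH}. It is thus an anticanonical divisor of $\PP^n$. We need that it induces an anticanonical divisor with mild singularities on $X$ when the $p_i$ lie on $C$. The first step is a standard computation of tangent cones (compare \cite{CR}).

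\begin{lem}\label{l-mult}
$\Sigma$ has multiplicity at least $n-1$ at every point $p\in C$.
\end{lem}

\begin{proof}
Projection from the tangent line $T$ at $p$ maps $C$ to an elliptic normal curve $C'\subset\PP^{n-2}$. The cone over $\Sec_{l-1}C'$ with vertex $T$ is an irreducible hypersurface of degree $n-1$. It is the join of $T$ and $\Sec_{l-1}C$.

Choose affine coordinates with origin $p$ and a local parametrisation $\gamma$ of $C$ with $\gamma(0)=0$. For $q\in\Sec_{l-1}C$ and $x,y\in\CC$ the arc $(1-yt)\gamma(xt)+ytq$ lies on $\Sigma$. Its tangent vector at $t=0$ is $x\gamma'(0)+yq$. So the tangent cone of $\Sigma$ at $p$ contains this hypersurface.
\end{proof}

\begin{lem}\label{l-lc}
There is an elliptic curve $C$ such that $(\PP^n,\Sigma)$ is log canonical for every embedding of $C$ as an elliptic normal curve in $\PP^n$.
\end{lem}

\begin{proof}
Take an elliptic fibration over a disc with special fibre of type $I_{n+1}$, and a line bundle of degree one on each component of this fibre. We obtain elliptic normal curves $C_t$ which degenerate to the polygon whose vertices are the coordinate points $P_0,\dots,P_n$. The vertices other than $P_i$ are the endpoints of $l$ disjoint edges, and the join of these edges is the hyperplane $x_i=0$. Smooth points of the polygon are limits of points of $C_t$. So the limit of the hypersurfaces $\Sec_lC_t$ contains all $n+1$ coordinate hyperplanes. Having degree $n+1$, it is the normal crossing divisor $x_0\cdots x_n=0$.

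By semicontinuity of the log canonical threshold \cite[Section 9.5.D]{Laz} the pair $(\PP^n,\Sec_lC_t)$ is log canonical for small $t\neq0$. Finally, any two line bundles of degree $n+1$ on $C_t$ differ by a translation, so the images of all the embeddings are projectively equivalent.
\end{proof}

We fix such a curve $C$.

\begin{prop}\label{p-vanishing}
Assume that $p_1,\dots,p_s$ lie on $C\subset\PP^n$. Let $Y$ be a smooth projective variety which is isomorphic to $X$ in codimension one. Then there is a $\Delta\in|-K_Y|$ such that $(Y,\Delta)$ is log canonical. If $D$ is integral and $D-\varepsilon K_Y$ is ample for some rational $0<\varepsilon<1$,then $H^i(Y,D)=0$ for all $i>0$.
\end{prop}

\begin{proof}
Let $\omega$ be a rational $n$-form on $\PP^n$ with divisor $-\Sigma$. Its order along $E_i$ is $n-1-\operatorname{mult}_{p_i}\Sigma\le0$. So the divisor of $\omega$ on $X$, and hence on $Y$, is $-\Delta$ with $\Delta$ effective. For both $(\PP^n,\Sigma)$ and $(Y,\Delta)$ the discrepancy of a divisorial valuation is the order of $\omega$. Thus $(Y,\Delta)$ is log canonical. Since $Y$ is smooth, $(Y,(1-\varepsilon)\Delta)$ is klt. Now
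\[
  D-\bigl(K_Y+(1-\varepsilon)\Delta\bigr)\equiv D-\varepsilon K_Y
\]
is ample, and the Kawamata--Viehweg theorem \cite[Theorem 2.70]{KM} applies.
\end{proof}

\section{The Gale dual scroll}\label{s-scroll}

Our task is now to find a model $Y$ on which $D-\varepsilon K_Y$ is ample. It will be a moduli space of sheaves on a rational surface, which we construct in this section.

Set $c=k-2$. Embed $C$ as a curve of bidegree $(2,2)$ in $Q=\PP^1\times\PP^1$ and let $N=\sO_Q(1,c/2)$. Then
\[
  N^2=c\qquad\text{and}\qquad N\cdot C=k.
\]
So $N$ embeds $Q$ as a rational normal scroll in $\PP^{k-1}$, which contains the elliptic normal curve $C$ as an anticanonical divisor. Choose very general points $q_1,\dots,q_s\in C$ and let $S$ be the blow-up of $Q$ in these points, with exceptional curves $F_i$. The strict transform $\tilde C$ lies in $|-K_S|$.

We embed $C$ in $\PP^n$ by the line bundle $\sO_C(\sum q_i-N)$, which has degree $s-k=n+1$, and we let $p_i$ be the image of $q_i$. The configurations $\{p_i\}\subset\PP^n$ and $\{q_i\}\subset\PP^{k-1}$ are Gale dual, see \cite{EP}. In this section and the next, $X$ is the blow-up in these special points.

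To a class $D\in\Pic(X)_\QQ$ we associate
\[
  L(D)=\alpha N-\sum a_iF_i,\qquad\text{where}\qquad \alpha=\frac{1}{c}\Bigl(\sum a_i-2d\Bigr).
\]
This is a linear isomorphism from $\Pic(X)_\QQ$ to the span of $N$ and the $F_i$. In this span we consider the convex cone $\sP$ given by
\begin{equation}\label{e-cone}
  0<a_i<\alpha,\qquad \sum a_i<k\alpha,\qquad a_T\le c\alpha\quad\text{for }|T|=k.
\end{equation}

\begin{lem}\label{l-dictionary}
If $D$ is admissible and $0<m_i<d$ for all $i$, then $L(D)\in\sP$.
\end{lem}

\begin{proof}
This follows from the identities
\begin{gather*}
 c(\alpha-d)=(n+1)d-\sum m_i,\\
 k\alpha-\sum a_i=2(\alpha-d),\qquad
 c\alpha-a_T=a_{T'}-2d,
\end{gather*}
where the complement $T'$ of $T$ has $n+1$ elements.
\end{proof}

\begin{prop}\label{p-ample}
Every $L\in\sP$ is ample.
\end{prop}

\begin{proof}
We may assume $\alpha=1$. By \eqref{e-cone} the class $L$ is positive on $\tilde C$ and on the $F_i$. Lemma \ref{l-top} in the appendix, applied with $x_i=a_i$, gives $L^2=c-\sum a_i^2>0$.

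Let $\Gamma=\Gamma_0-\sum x_iF_i$ be any other irreducible curve. If it were disjoint from $\tilde C$, then $\Gamma_0|_C\sim\sum x_iq_i$. For very general $q_i$ this forces all $x_i$ to vanish, which is impossible because $C$ is ample on $Q$. Hence $K_S\cdot\Gamma<0$, and $\Gamma^2\ge-1$ by adjunction. With $w=N\cdot\Gamma_0\ge1$ the Hodge index theorem yields $\sum x_i^2\le w^2/c+1$. By Lemma \ref{l-curves} we obtain $L\cdot\Gamma=w-\sum x_ia_i>0$. Now apply the Nakai--Moishezon criterion.
\end{proof}

We shall consider rank two sheaves on $S$ with
\[
  c_1=N-\sum F_i\qquad\text{and}\qquad c_2=0,
\]
so that $4c_2-c_1^2=s-c=n+3$.

\begin{defn}
A {\sl wall class} is a class $\xi\in\Pic(S)$ with $\xi\equiv c_1 \bmod 2$ and $-(n+3)\le\xi^2<0$. The hyperplane $\xi^\perp$ is called a {\sl wall}.
\end{defn}

The walls are locally finite in the ample cone and divide it into {\sl chambers}. Every obstruction $J=(I,A,\nu)$ defines a wall class
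\[
  \xi_J=(2\nu+1)\Bigl(N-\sum_{i\notin A}F_i\Bigr)-\sum_{i\in A\setminus I}F_i+\sum_{i\in I}F_i.
\]
Indeed, if $\nu\ge1$ the complement of $A$ has $c$ elements, and in all cases one computes
\begin{equation}\label{e-xi}
  \xi_J^2=-(n+3),\qquad \xi_J\cdot K_S=n+1-2r_J,\qquad \xi_J\cdot L(D)=-2\kappa_J(D).
\end{equation}
There are many other wall classes, but they do not interfere with $\sP$.

\begin{prop}\label{p-walls}
If $\xi$ is a wall class and $\xi\cdot L=0$ for some $L\in\sP$, then $\xi=\pm\xi_J$ for an obstruction $J$. Moreover
\[
  h^1(S,-\xi_J)=r_J\qquad\text{and}\qquad h^1(S,\xi_J)=n+1-r_J.
\]
\end{prop}

\begin{proof}
Again let $\alpha=1$. Write $\xi=\xi_0-\sum x_iF_i$ and $w=N\cdot\xi_0$. The $x_i$ are odd and $w\equiv c\bmod2$. The Hodge index theorem and $\xi^2\ge c-s$ give
\begin{equation}\label{e-hodge}
  0\le\sum(x_i^2-1)\le\xi_0^2-c\le w^2/c-c.
\end{equation}
In particular $w\neq0$, and after a change of sign $w>0$. Since $\sum x_ia_i=w$, Lemma \ref{l-walls} applies. It shows that $w=(2\nu+1)c$ and that the $x_i$ are the coefficients of some $\xi_J$. The last two inequalities in \eqref{e-hodge} are then equalities. Hence $\xi_0$ is proportional to $N$, and $\xi=\xi_J$.

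As $L$ is ample with $L\cdot\xi=0$ and $L\cdot K_S<0$, none of the classes $\pm\xi$ and $K_S\pm\xi$ is effective. So $h^1(\pm\xi)=-\chi(\pm\xi)$, and the dimensions follow from \eqref{e-xi} and Riemann--Roch.
\end{proof}

\section{Moduli spaces of sheaves}\label{s-moduli}

We first state what we need about the variation of moduli spaces. It applies because $S$ is rational, $-K_S$ is effective and $c_1$ is not divisible by $2$. Parts (1) and (2) can be found in the papers of Ellingsrud and G\"ottsche \cite{EG} and of Friedman and Qin \cite{FQ}. For the universal sheaf see \cite[Section 4.6]{HL}. Part (3) is due to Le Potier and Li, see \cite[Chapter 8]{HL}.

\begin{thm}\label{t-moduli}
Let $L$ be an ample rational class which lies on no wall.
\begin{enumerate}
\item The torsion free rank two sheaves with Chern classes $c_1,c_2$ which are slope stable for $L$ have a fine moduli space $M_L$. It depends only on the chamber of $L$, and it is empty or smooth and projective of dimension $4c_2-c_1^2-3=n$.

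\item Assume that $\pm\xi$ are the only wall classes separating two such classes $L_+$ and $L_-$, that $\xi\cdot L_+>0$, and that $\xi^2=c_1^2-4c_2$. Then the sheaves which are stable for $L_\pm$ but not for $L_\mp$ are the nonsplit extensions
\[
 0\to\sO_S\bigl(\tfrac12(c_1\mp\xi)\bigr)\to\sE\to\sO_S\bigl(\tfrac12(c_1\pm\xi)\bigr)\to0.
\]
They form the projective space $P_\pm\subset M_{L_\pm}$ of lines in $H^1(\mp\xi)$, with normal bundle $H^1(\pm\xi)\otimes\sO(-1)$. Let $r=h^1(-\xi)$. The space $M_{L_-}$ is obtained from $M_{L_+}$ by adding the component $P_-$ if $r=0$, by blowing up the point $P_+$ if $r=1$, and by the standard flip of $P_+$ if $2\le r\le n-1$.

\item For a universal sheaf $\mathcal U$ on $M_L\times S$ and $L'\in\Pic(S)_\QQ$ let
\[
 \mu(L')=\tfrac14\,\mathrm{pr}_{1*}\bigl((4c_2(\mathcal U)-c_1(\mathcal U)^2)\cdot \mathrm{pr}_2^*L'\bigr)\in\Pic(M_L)_\QQ.
\]
Then $\mu(L)$ is nef on $M_L$.
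\end{enumerate}
\end{thm}

The class $\mu(L')$ does not depend on the choice of $\mathcal U$. Hence the classes $\mu(L')$ on two moduli spaces agree on the common open subset. On $P_-\times S$ the universal extension has $4c_2-c_1^2=-(\xi+\eta)^2$, where $\eta$ is the hyperplane class of $P_-$. Therefore
\begin{equation}\label{e-degree}
  \mu(L')\ \text{has degree}\ \pm\tfrac12\,\xi\cdot L'\ \text{on the lines of}\ P_\pm,
\end{equation}
the case of $P_+$ being symmetric.

We now move the polarisation inside $\sP$. By Proposition \ref{p-walls} we only meet the walls $\xi_J^\perp$ with $0\le r_J\le n+1$. The $\xi_J$ lie in the span of $N$ and the $F_i$ and are pairwise non proportional, so they define distinct hyperplanes in this span. A general segment therefore crosses them one at a time, and Theorem \ref{t-moduli}(2) applies with $r=r_J$.

\begin{lem}\label{l-empty}
Let $L_0=N-\sum a_iF_i$ with small $a_i>0$. Then $L_0\in\sP$, we have $\xi_J\cdot L_0>0$ for all $J$, and $M_{L_0}$ is empty.
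\end{lem}

\begin{proof}
The inequalities \eqref{e-cone} are clear. The class $L_0$ corresponds to a negative value of $d$, so all $\kappa_J$ are negative. Suppose that $\sE$ is stable for $L_0$. Riemann--Roch gives $\chi(\sE,\sO_S)=\chi(\sO_S)+\chi(-c_1)=1$. The slope of $\sE\otimes K_S$ is close to $c/2-k<0$, and hence $\Ext^2(\sE,\sO_S)=H^0(\sE\otimes K_S)^*=0$. So $\Hom(\sE,\sO_S)\neq0$. This is impossible, since $\sE$ is stable of positive slope.
\end{proof}

\begin{prop}\label{p-blowup}
Let $D_1=H-\sum\delta_iE_i$ with small general $\delta_i>0$, and let $L_1=L(D_1)$. Then $M_{L_1}\cong X$, and under this isomorphism $\mu(L(D))=D$ for all $D\in\Pic(X)_\QQ$.
\end{prop}

\begin{proof}
By Lemma \ref{l-dictionary} we have $L_1\in\sP$. The number $\kappa_J(D_1)$ is positive for $J=\emptyset$ and $J=\{i\}$, and negative otherwise. So a general segment from $L_0$ to $L_1$ crosses exactly these $s+1$ walls. The first is that of $\xi_\emptyset=c_1$, because $\kappa_{\{i\}}<\kappa_\emptyset$ on $\sP$. After crossing it the moduli space is the projective space of nonsplit extensions
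\[
 0\to\sO_S(c_1)\to\sE\to\sO_S\to0.
\]
The class $c_1-\tilde C$ is the pullback of $\sO_Q(-1,c/2-2)$, which has no cohomology. Restriction to $\tilde C$ therefore gives
\[
 H^1(S,c_1)\cong H^1\Bigl(C,N-\sum q_j\Bigr)\cong H^0\Bigl(C,\sum q_j-N\Bigr)^*,
\]
and this identifies the moduli space with our $\PP^n$.

In the same way $H^1(S,c_1+F_i)\cong H^0(C,\sum_{j\ne i}q_j-N)^*$. So the kernel of $H^1(S,c_1)\to H^1(S,c_1+F_i)$ is the point $p_i$. The corresponding bundle contains $\sO_S(-F_i)$, and it is therefore unstable as soon as $\xi_{\{i\}}=c_1+2F_i$ is negative on the polarisation. Crossing the wall of $\xi_{\{i\}}$ blows up exactly one point. Since the $p_i$ are distinct, it follows by induction over the $s$ walls that this point is $p_i$. Thus $M_{L_1}\cong X$.

By \eqref{e-xi} and \eqref{e-degree} the class $\mu(L(D))$ has degree $\kappa_\emptyset(D)=d$ on a general line of $\PP^n$, and degree $\kappa_{\{i\}}(D)=m_i$ on a line of $E_i$. Hence it equals $D$.
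\end{proof}

This enables us to construct the required model.

\begin{prop}\label{p-model}
Let $D$ be integral and admissible. Then there is a sequence of standard flips from $X$ to a smooth projective variety $Y$ such that $D-\varepsilon K_Y$ is ample for all small $\varepsilon>0$, and $\chi(Y,D)=\sigma(D)$.
\end{prop}

\begin{proof}
Set $D_\varepsilon=D-\varepsilon K_X$, where $-K_X=(n+1)H-(n-1)\sum E_i$. Passing from $D$ to $D_\varepsilon$ increases all $m_i$ and all $a_i$, and it does not change $a_I-2d$ for $|I|=n+1$. So for small rational $\varepsilon>0$ Lemma \ref{l-dictionary} gives $L=L(D_\varepsilon)\in\sP$. We have
\[
 \kappa_J(D_\varepsilon)=\kappa_J(D)+\varepsilon(n+1-2r_J).
\]
Here $\kappa_J(D)$ is an integer and $n+1-2r_J$ is odd. Hence $L$ lies on no wall, and its chamber is the same for all small $\varepsilon$. Let $Y=M_L$.

The segment from $L_1$ to $L$ crosses exactly the walls with $r_J\ge2$ and $\kappa_J(D_\varepsilon)>0$, each time from the positive to the negative side of $\xi_J$. By Lemma \ref{l-small}(2) these satisfy $r_J\le n-1$. So each crossing is a standard flip of type $r_J$. In particular $\Pic(Y)=\Pic(X)$, and the identity $\mu(L(D'))=D'$ holds on all the intermediate spaces and on $Y$.

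If $D'$ is close to $D_\varepsilon$, then $L(D')$ lies in the chamber of $L$, and $D'$ is nef on $Y$ by Theorem \ref{t-moduli}(3). Thus $D_\varepsilon$ is an interior point of the nef cone, i.e.\ it is ample.

Finally, at a wall which is crossed $D$ has degree $-\kappa_J(D)\le0$ on the lines of $P_+$, by \eqref{e-xi} and \eqref{e-degree}. By Lemma \ref{l-flipchi} the Euler characteristic changes by the term of $\sigma(D)$ indexed by $J$. All other obstructions with $r_J\ge2$ have $\kappa_J(D)\le0$ and contribute nothing to $\sigma(D)$. Together with \eqref{e-chi} this gives $\chi(Y,D)=\sigma(D)$.
\end{proof}

\begin{rem}
The number $\chi(Y,D)$ is a $K$-theoretic Donaldson invariant of $S$, and the last step is the simplest case of the wall crossing studied in \cite{GNY}. A wall class with $\xi^2>-(n+3)$ would lead to centres fibred over Hilbert schemes of points on $S$, and Lemma \ref{l-deform} would not apply to these. Proposition \ref{p-walls} excludes them.
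\end{rem}

\section{The dimension formula}\label{s-formula}

Up to now the points $p_i$ were special. It remains to move them into general position.

\begin{thm}\label{t-main}
Let $n\ge2$ and let $D=dH-\sum_{i=1}^sm_iE_i$ be an integral Cremona reduced class with $\sum m_i<(n+1)d$. Then the forms of degree $d$ on $\PP^n$ with multiplicities at least $m_1,\dots,m_s$ at general points form a vector space of dimension
\[
  h(D)=\sum_J(-1)^{r_J}\binom{n+\kappa_J(D)-r_J}{n}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{l-parity} we may assume that $n$ and $k$ are even and at least $4$. Take the special points of Section \ref{s-scroll} and the model $Y$ of Proposition \ref{p-model}. By Proposition \ref{p-vanishing} we have $H^i(Y,D)=0$ for $i>0$.

Let $B\subset(\PP^n)^s$ be a small polydisc around $(p_1,\dots,p_s)$, and consider the family of blow-ups $X_b$, $b\in B$. Applying Lemma \ref{l-deform} to each flip in turn, we obtain a smooth proper family $\sY\to B$ with central fibre $Y$, such that $Y_b$ and $X_b$ are isomorphic in codimension one for every $b$. The strict transform of $dH-\sum m_iE_i$ defines a line bundle on $\sY$. By Grauert's semicontinuity theorem it has no higher cohomology on the fibres near the central one. For these fibres
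\[
  h^0(X_b,D)=h^0(Y_b,D)=\chi(Y_b,D)=\chi(Y,D)=\sigma(D).
\]
On the other hand $h^0(X_b,D)=h(D)$ on a dense Zariski open subset of $(\PP^n)^s$, and such a subset meets every polydisc.
\end{proof}

\begin{example}
In $\PP^3$ only lines contribute. Indeed, obstructions with $r_J\ge3$ are excluded by Lemma \ref{l-small}, and six multiplicities add up to at most $3d$. So for any number of points an admissible class satisfies
\[
 h(D)=\binom{d+3}{3}-\sum_i\binom{m_i+2}{3}+\sum_{i<j}\binom{m_i+m_j-d+1}{3}.
\]
This is the contribution of lines predicted by Laface and Ugaglia \cite{LU}. For $s\le8$ it is the formula of \cite{DL}.
\end{example}

In general the rational normal curves are controlled by a single inequality.

\begin{cor}\label{c-FI}
Let $D$ be as in the theorem, and assume that any $n+3$ of the $m_i$ add up to at most $nd+1$. Then the Fr\"oberg--Iarrobino formula holds, i.e.\ $h(D)$ is the coefficient of $t^d$ in
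\[
  \frac{\prod_{i=1}^s\bigl(1-t^{\,d-m_i+1}\bigr)}{(1-t)^{n+1}}.
\]
\end{cor}

\begin{proof}
For $\nu\ge1$ Lemma \ref{l-small}(1) gives
\[
 \kappa_J-r_J\le d-(a_A-2d)-2=\sum_{i\in A}m_i-nd-2<0.
\]
The remaining terms are $(-1)^{|I|}\binom{n+d-a_I-|I|}{n}$, and their sum is the stated coefficient.
\end{proof}

\section{Eight points in $\PP^4$ and nine points in $\PP^5$}\label{s-applications}

If there are only few points, the inequality $\sum m_i<(n+1)d$ follows from being Cremona reduced. We then obtain the dimension of all linear systems.

\begin{cor}\label{c-few}
Remark \ref{r-cremona} and Theorem \ref{t-main} determine $h(D)$
\begin{enumerate}
\item for every class $D$, if $s\le n+3$ or $(n,s)=(4,8)$,
\item for every class $D$ which does not reduce to a positive multiple of $(3;2^9)$, if $(n,s)=(5,9)$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $D$ is Cremona reduced and nonzero. Averaging over all sets of $n+1$ indices gives
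\[
  \sum m_i\le\frac{s(n-1)}{n+1}\,d.
\]
In the first case $s(n-1)<(n+1)^2$, so $D$ is admissible. In the second case $s(n-1)=(n+1)^2$. Then $D$ is admissible unless every six multiplicities add up to exactly $4d$, which means $m_i=2d/3$ for all $i$.
\end{proof}

\begin{example}
For $D=(10;6^8)$ in $\PP^4$ the naive count is $1001-8\cdot126=-7$. The $28$ lines and the $8$ rational normal quartics all have $\kappa_J=2$, and nothing else contributes. So $h(D)=-7+28+8=29$.
\end{example}

\begin{example}
For $D=(9;6^8,5)$ in $\PP^5$ the naive count is $2002-8\cdot252-126=-140$. There are $28$ lines and one rational normal quintic with $\kappa_J=3$, and $8$ lines and $8$ quintics with $\kappa_J=2$. Hence $h(D)=-140+29\cdot6+16=50$.
\end{example}

\begin{rem}
The system $(3;2^9)$ in $\PP^5$ contains a pencil, so its $j$-th multiple has at least $j+1$ sections. These multiples satisfy $\sum m_i=6d$. The corresponding class on $S$ is not ample, and our argument gives no upper bound for them.
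\end{rem}

\section{Appendix}

Here $c\ge2$ and $s\ge k=c+2$ are integers, and $a_1,\dots,a_s$ are real numbers satisfying \eqref{e-cone} with $\alpha=1$:
\[
  0<a_i<1,\qquad\sum a_i<k,\qquad a_T\le c\quad\text{for }|T|=k.
\]
Given numbers $x_1,\dots,x_s$, we let $T$ be the set of indices of the $k$ largest among them, and we write $x_T=\sum_{i\in T}x_i$. The inductions below are of the same type as Noether's reduction of plane curves by quadratic transformations.

\begin{lem}\label{l-top}
If the $x_i$ are nonnegative and not all zero, then $\sum x_ia_i<x_T$.
\end{lem}

\begin{proof}
With $\theta=\min_{i\in T}x_i$ we have
\[
 \sum x_ia_i\le\sum_{i\in T}(x_i-\theta)a_i+\theta\sum a_i<\sum_{i\in T}(x_i-\theta)+k\theta=x_T.\qedhere
\]
\end{proof}

\begin{lem}\label{l-curves}
Let $w\ge1$ and $x_1,\dots,x_s$ be integers with $\sum x_i^2\le w^2/c+1$. Then $\sum x_ia_i<w$.
\end{lem}

\begin{proof}
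We use induction on $w$. We may assume that the $x_i$ are nonnegative and not all zero. By Lemma \ref{l-top} we may also assume $x_T\ge w+1$.

If $w\le c$, then $w+1\le\sum x_i\le\sum x_i^2\le w^2/c+1\le w+1$. So $w=c$, exactly $c+1$ of the $x_i$ equal $1$, and the others vanish. The claim follows, since any $c+1$ of the $a_i$ add up to less than $c$.

If $w>c$, set $w'=w-c$, and set $x_i'=x_i-1$ for $i\in T$ and $x_i'=x_i$ otherwise. Then
\[
 \sum x_i'^2=\sum x_i^2-2x_T+k\le w^2/c+1-2w+c=w'^2/c+1.
\]
By induction $\sum x_ia_i=\sum x_i'a_i+a_T<w'+c=w$.
\end{proof}

\begin{lem}\label{l-walls}
Let $w\equiv c\bmod2$ be a positive integer and let $x_1,\dots,x_s$ be odd integers with
\begin{equation}\label{e-hyp}
  \sum(x_i^2-1)\le w^2/c-c\qquad\text{and}\qquad\sum x_ia_i\ge w.
\end{equation}
Then $w=uc$ with $u$ odd. If $u=1$, all $x_i$ equal $\pm1$. If $u\ge3$, then $c$ of the $x_i$ equal $u$ and the others equal $\pm1$. In particular the first inequality is an equality.
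\end{lem}

\begin{proof}
We first assume that all $x_i$ are positive and use induction on $w$. By Lemma \ref{l-top} we have $x_T>w$. Since $x_T\equiv k\equiv w\bmod 2$, this gives $x_T\ge w+2$.

Let $w\le2c$. The first inequality shows $w\ge c$, so $w=c+2j$ with $0\le2j\le c$. Positive odd integers satisfy $x^2-1\ge4(x-1)$, and hence
\[
 8j\le4(x_T-k)\le\sum(x_i^2-1)\le4j+4j^2/c\le6j.
\]
So $j=0$ and all $x_i$ equal $1$.

Now let $w>2c$. Set $w'=w-2c$, and set $x_i'=|x_i-2|$ for $i\in T$ and $x_i'=x_i$ otherwise. Then $\sum x_i'a_i\ge w-2a_T\ge w'$ and
\[
  w'^2/c-\sum x_i'^2=w^2/c-\sum x_i^2+4(x_T-w-2).
\]
So $w'$ and the $x_i'$ satisfy \eqref{e-hyp}. By induction $w'=vc$ with $v$ odd, $c$ of the $x_i'$ equal $v$, and the others equal $1$. The last display then forces
\begin{equation}\label{e-top}
  x_T=w+2=(v+2)c+2.
\end{equation}
If $v=1$, the $x_i$ equal $1$ outside $T$, and $1$ or $3$ in $T$. By \eqref{e-top} exactly $c$ of them equal $3$, as claimed.

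Let $v\ge3$. If all the indices with $x_i'=v$ lie in $T$, then $c$ of the $x_i$ equal $v+2$, and by \eqref{e-top} all the others equal $1$. This is again the claim. Otherwise some $x_i$ outside $T$ equals $v$, and so all $x_i$ in $T$ are at least $v$. At least three of them have $x_i'=1$ and are thus at most $3$. Hence $v=3$, and the $x_i$ in $T$ equal $3$ or $5$. By \eqref{e-top} exactly $c-2$ of them equal $5$. Altogether we have $w=5c$, a set $U$ of $c-2$ indices with $x_i=5$, a set $V$ of six indices with $x_i=3$, and $x_i=1$ elsewhere. Averaging over the four-element subsets of $V$ gives $a_U+\frac23a_V\le c$. Therefore
\[
 \sum x_ia_i=\sum a_i+a_U+3\bigl(a_U+\tfrac23a_V\bigr)<(c+2)+(c-2)+3c=w,
\]
which contradicts \eqref{e-hyp}.

Finally let the signs be arbitrary. The numbers $|x_i|$ satisfy \eqref{e-hyp} and are therefore as described. If $u\ge3$ and some $x_i=-u$, then
\[
 \sum x_ia_i\le\sum a_i+(u-1)(c-1)<uc+3-u\le w,
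\]
which is again a contradiction.
\end{proof}

\end{document}
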